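# A-Maximization and Volume Minimization for Noncommutative Calabi-Yau Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a-maximization is equivalent to volume minimization for every quiver with superpotential whose algebra is graded, prime, noetherian and Calabi-Yau of dimension three, with cubic growth. The algebra need not be finite over its center, so the result covers noncommutative deformations associated with three-form flux as well as non-commutative crepant resolutions. Nothing is assumed about the infrared fixed point. For every Reeb vector, the trial central charge equals a fixed multiple of the inverse volume minus a positive definite quadratic form in the baryonic charges. Over the Reeb cone, which we read off from a determinant, it has exactly one critical point, a nondegenerate global maximum.

## 1 Introduction

For type IIB string theory on $AdS_5\times L^5$, with $L^5$ Sasaki-Einstein, holography predicts $a=\pi^3N^2/4\,\mathrm{Vol}(L^5)$ [1]. Each side is fixed by a variational problem. The R-symmetry maximizes a trial central charge [2], and the Reeb vector minimizes a volume [3]. The two problems were matched for toric cones in [4], and Kato showed that the toric a-function has a unique critical point, a global maximum [5]. Eager treated non-toric cones by expanding the matrix Hilbert series of a non-commutative crepant resolution (NCCR) [6].

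The argument of [6] starts from a superconformal quiver. It takes the ranks and R-charges as given, and it borrows two facts about baryonic symmetries $B$ from the conjectured fixed point: $\mathrm{Tr}\,R^2B=0$ and $\mathrm{Tr}\,RB^2<0$. The second is available only near the exact R-symmetry, and the existence of a maximum is not shown. An extension to backgrounds with three-form flux, whose algebras need not be finite over their centers, is proposed at the end of [6]. Gabella and Sparks conjectured a geometric version and checked it in examples [7].

We prove the algebraic extension and remove these assumptions. The ranks, the solutions of the NSVZ equations, the sign of $\mathrm{Tr}\,RB^2$ and the existence of the maximum are all derived from the algebra. Throughout, the volume is the one defined by the Hilbert series. We do not construct supergravity solutions.

The expansion of the Hilbert series and the identification of its cubic term with $a$ come from [6]. For del Pezzo cones, $\mathrm{Tr}\,RB^2$ is known to be an intersection form [8]. In general we use the Euler form in its place, as in [9], and adapt the Riemann-Roch proof of the Hodge index theorem [10]. Line bundles cannot be tensored here, so we build them by repeated modification along curves. The parity argument in Lemma 6.1 follows Artin, Tate and Van den Bergh [11].

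Sections 2 and 3 describe the gauge theories and their algebras. Section 4 defines the volume and states the theorem. Section 5 gives two examples, and Section 6 contains the proof.

## 2 Quiver Gauge Theories and A-Maximization

Let $Q=(Q_0,Q_1)$ be a finite connected quiver, and let $W\neq0$ be a linear combination of cycles of length at least three. A *grading* is a vector $R\in\mathbb R^{Q_1}$ that gives every term of $W$ the same degree $\ell=\ell(R)$. Gradings form a vector space $\mathcal G$. It contains the *shifts* $(\delta q)_e=q_{h(e)}-q_{t(e)}$, for $q\in\mathbb R^{Q_0}$. We call the class $\xi$ of $R$ modulo shifts its *Reeb vector*.

Put $u_e=R_e-\ell/2$ and define the matrix

$$\mathcal D_R(s)_{vw}=2\sinh(\ell s/2)\,\delta_{vw}-\sum_{e:v\to w}\mathrm e^{-su_e}+\sum_{e:w\to v}\mathrm e^{su_e}.$$

Write $\mathcal D_R(s)=D_0+sD_1+s^2D_2+\cdots$. Since $\mathcal D(-s)=-\mathcal D(s)^T$, the even coefficients are antisymmetric and the odd ones are symmetric.

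For gauge group $\prod SU(Nn_v)$, the gauge anomalies cancel when $D_0n=0$. A *trial R-charge* is a grading with $\ell=2$ that solves the NSVZ equations $D_1n=0$. To leading order in $N$ it has $\mathrm{Tr}\,R=0$ and

$$a(R)=\tfrac9{32}\mathrm{Tr}\,R^3=\tfrac{27}{32}N^2\,n^TD_3n. \tag{2.1}$$

A *flavor symmetry* is a difference of trial R-charges.

Regard $q$ as a diagonal matrix and put $x=qn$. Then $\mathcal D_{R+\delta q}=\mathrm e^{sq}\mathcal D_R\,\mathrm e^{-sq}$, so the shift changes $D_1n$ by $-D_0x$. The shifts that preserve the NSVZ equations are the *baryonic symmetries*. They form the space $\mathcal B=\ker D_0/\mathbb Rn$, whose dimension we call $b$. If $D_0n=D_1n=0$ and $x\in\ker D_0$, expanding $(\mathrm e^{sq}n)^T\mathcal D_R(\mathrm e^{-sq}n)$ gives

$$n^TD_3(R+\delta q)\,n=n^TD_3n+2x^TD_2n-G(x),\qquad G(x)=x^TD_1x. \tag{2.2}$$

The form $G$ on $\ker D_0$ is linear in $R$ and invariant under shifts. For a trial R-charge and $B=\delta q$, it equals $-\mathrm{Tr}\,RB^2/N^2$.

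## 3 Calabi-Yau Algebras

Let $A=\mathbb CQ/(\partial W)$, with paths composed from left to right and vertex idempotents $1_v$.

**Definition 3.1.** $A$ is a *Calabi-Yau cone* if

- some grading $R^0$ is positive on every arrow;
- $A$ is Calabi-Yau of dimension three, meaning that Ginzburg's bimodule complex is exact [12];
- $A$ is prime and noetherian, of Gelfand-Kirillov dimension three.

We take $R^0$ to be integer valued. We define $n_v$ to be the Goldie rank of $P_v=1_vA$.

The last condition is the noncommutative form of being an irreducible threefold. A graded NCCR $\mathrm{End}(\bigoplus M_v)$ presented by $(Q,W)$ is a Calabi-Yau cone, with $n_v=\operatorname{rank}M_v$ [13]. So are the three-dimensional Sklyanin algebras [11].

Each path defines a linear function $m$ on $\mathcal G$, its *weight*, whose value we write $R(m)$. The algebra is graded by weights. Its matrix Hilbert series $H(z)_{vw}=\sum_m\dim(1_vA_m1_w)z^m$ is the inverse of

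$$D(z)=1-M(z)+z^{m_W}M(z^{-1})^T-z^{m_W},$$

where $M$ is the weighted adjacency matrix and $m_W$ is the weight of $W$ [12]. See [14] for the use of this formula in studying growth. Setting $z^m=\mathrm e^{-sR(m)}$ gives a series $H_R(s)$ with $\mathrm e^{-\ell s/2}H_R(s)=\mathcal D_R(s)^{-1}$ wherever it converges.

## 4 Volume Minimization

The *Reeb cone* $\mathcal C$ consists of the gradings $R$ such that, for each $c$, only finitely many weights of $A$ have $R(m)\le c$. For an NCCR this says that all nonconstant functions on the cone have positive degree. It does not require the arrows to have positive degree.

The determinant $\det D$, which also governs the superconformal index [15], has constant term $1$. Let $\Sigma$ be the set of its other exponents.

**Proposition 4.1.** $\mathcal C=\{R: R(m)>0\text{ for all }m\in\Sigma\}$. For $R\in\mathcal C$ there are locally uniform constants $\varepsilon,c>0$ with

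$$\varepsilon R^0(m)-c\le R(m)\le\varepsilon^{-1}R^0(m)\quad\text{for all weights of }A. \tag{4.1}$$

Moreover $0<R(m)\le|Q_0|\,\ell(R)$ for $m\in\Sigma$.

*Proof.* Let $\mathcal C'$ be the set on the right. It contains $R^0$. Expanding $H=\operatorname{adj}D/\det D$ as a geometric series shows that the weights of $A$ lie in finitely many translates of the monoid generated by $\Sigma$. This gives the lower bound in (4.1) on $\mathcal C'$, and hence $\mathcal C'\subset\mathcal C$. The upper bound need only be checked on arrows.

Suppose $\mathcal C\neq\mathcal C'$. Since $\mathcal C$ is convex, it contains a boundary point $R$ of $\mathcal C'$. The parts of $\det D$ and $\det H$ of lowest $R$-degree are Laurent polynomials with product $1$, so both are monomials. But the first has at least two terms, a contradiction.

Finally, $D(z^{-1})^T=-z^{-m_W}D(z)$. Thus $m\mapsto|Q_0|m_W-m$ preserves $\Sigma\cup\{0\}$, which gives the last claim. ∎

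Let $\mathcal P=\{R\in\mathcal C:\ell=2\}/\text{shifts}$. Define

$$V(R)=\lim_{s\to0^+}\frac{s^3H_R(s)_{vw}}{n_vn_w},\qquad \mathrm{Vol}(\xi)=\Big(\frac{2\pi}3\Big)^3V(R)\quad(\ell=2).$$

For an NCCR this is the volume function of [3].

**Theorem 4.2.** Let $A$ be a Calabi-Yau cone. Then $D_0n=0$, and the following hold.

1. $\mathcal P$ is a bounded open polytope. On it $\mathrm{Vol}$ exists, is positive, and is independent of $v,w$.

2. The trial R-charges with Reeb vector $\xi\in\mathcal P$ form a nonempty affine space over $\mathcal B$. It has a point $R_\xi$ such that
$$a(R_\xi+B)=\frac{\pi^3N^2}{4\,\mathrm{Vol}(\xi)}-\frac{27}{32}N^2\,G_\xi(B)\qquad(B\in\mathcal B),$$
and $G_\xi$ is positive definite.

3. $\mathrm{Vol}$ has exactly one critical point $\xi_*$ in $\mathcal P$, its global minimum. Over $\mathcal P$, the function $a$ has exactly one critical point $R_*=R_{\xi_*}$, its global maximum. Every flavor symmetry $F\ne0$ satisfies $\mathrm{Tr}\,R_*F^2<0$.

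A cubic polynomial has at most one strict local maximum, as one sees by restricting it to a line. So $R_*$ is the R-charge selected by the procedure of [2].

## 5 Examples

### 5.1 Pilch-Warner quotients

Giving a mass to one adjoint of $\mathcal N=4$ Yang-Mills leaves $W=[X,Y]^2$. Its algebra $U$ is the enveloping algebra of the Heisenberg Lie algebra, which is not finite over its center. For a finite subgroup $\Gamma\subset SL_2(\mathbb C)$, the algebra $U\rtimes\Gamma$ is Morita equivalent to a Calabi-Yau cone on the doubled affine ADE quiver. The $n_v$ are the dimensions of the irreducible representations of $\Gamma$.

At $R_e=1/2$ we have $D_0=D_2=0$, and $D_1$ is the affine Cartan matrix $C$. The Hilbert series of $U$ is $(1-t^{1/2})^{-2}(1-t)^{-1}$, so $V=4/|\Gamma|$. The theorem reads

$$\mathrm{Vol}=\frac{32\pi^3}{27|\Gamma|},\qquad a=\frac{27|\Gamma|}{128}N^2-\frac{27}{32}N^2x^TCx.$$

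### 5.2 The first del Pezzo surface

This example shows why we work on the whole Reeb cone. In the toric phase, the three arrows $3\to4$ have exact charges $(\alpha,\alpha,\beta)$, with $\alpha=(\sqrt{13}-1)/3$ and $\beta=\sqrt{13}-3$ [16]. Seiberg duality preserves the trial a-function. It replaces quarks of charges $R_i$ by dual quarks of charges $(N_f-N_c)^{-1}\sum_jR_j-R_i$, where the sum runs over the $N_f$ flavors.

Dualizing node 4 gives it rank 2, and the reversed arrows have charges $(\beta/2,\beta/2,\alpha-\beta/2)$. Once the massive fields are removed, these are the only arrows entering node 3. Dualizing node 3 gives it rank 5, and one arrow acquires the charge

$$\frac{2\alpha+\beta}5-\alpha+\frac\beta2=\frac{5\sqrt{13}-19}{10}<0 .$$

This phase comes from a geometric helix [17], so its algebra is a Calabi-Yau cone. Its maximum nevertheless lies outside the region of positive R-charges.

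## 6 Expansion of the Hilbert Series

### 6.1 Overview

Call a grading *integral* if every $R_e$ is a positive integer. The theorem follows from four statements, proved in Sections 6.3 to 6.6.

- **(A)** Every integral grading has a shift for which
$$\mathcal D(s)^{-1}=Vnn^Ts^{-3}+Y_1s^{-1}+Y_0+O(s),\qquad V>0.$$
- **(B)** For every integral grading, $G\ge0$ on $\ker D_0$.
- **(C)** A grading that vanishes on $\Sigma$ is a shift.
- **(D)** $V$ tends to infinity at the boundary of $\mathcal P$.

**Positive rational gradings.** By rescaling, (A) and (B) hold for these. Shift as in (A). Comparing coefficients in $\mathcal D\mathcal D^{-1}=1$ gives

$$D_0n=0,\quad D_1n=0,\quad D_0Y_1=-VD_2nn^T,\quad VD_3nn^T+D_1Y_1+D_0Y_0=1 .$$

For $x\in\ker D_0$, multiply the last two equations on the left by $x^T$:

$$x^TD_2n=0,\qquad V(x^TD_3n)\,n^T+x^TD_1Y_1=x^T. \tag{6.1}$$

Taking $x=n$ gives $n^TD_3n=1/V$.

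If $x$ lies in the radical of $G$, then $x^TD_1=y^TD_0$ for some $y$. Hence $x^TD_1Y_1$ is a multiple of $n^T$, and so is $x^T$ by (6.1). With (B), this makes $G$ positive definite on $\mathcal B$. By (2.2) and (6.1), the maximum of $n^TD_3n$ over baryonic shifts is $1/V$.

Now fix a basis adapted to $\operatorname{im}D_0\oplus\mathcal B\oplus\mathbb Rn$. Divide the rows and columns of $\mathcal D(s)$ in the last two summands by $s^{1/2}$ and $s^{3/2}$ respectively. By the equations above, the result tends to a block diagonal matrix with blocks $D_0|_{\operatorname{im}D_0}$, $G$ and $1/V$. Therefore

$$\det\mathcal D_R(s)=c_0\,s^{b+3}\,\frac{\det G_R}{V(R)}+O(s^{b+4}), \tag{6.2}$$

where $c_0>0$ does not depend on $R$.

**The whole Reeb cone.** By (4.1), the functions $R\mapsto s^3H_R(s)_{vw}/n_vn_w$, for $0<s<1$, are holomorphic and locally uniformly bounded on the tube $\mathcal C+i\mathcal G$. They converge at positive rational $R$. By Vitali's theorem they converge locally uniformly on the tube. The limit $V$ is independent of $v,w$, invariant under shifts, and homogeneous of degree $-3$. It is positive on $\mathcal C$ by (4.1).

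Write $\det\mathcal D_R(s)=\Delta(sR)$, with $\Delta$ entire. The Hilbert series converges on the tube, so $\Delta$ has no zeros there. By (6.2), $s^{-b-3}\Delta(sR)$ converges locally uniformly to a nonzero polynomial $\Delta_0(R)$. By Hurwitz's theorem, $\Delta_0$ has no zeros on the tube.

The condition $D_1n\in\operatorname{im}D_0$ is linear in $R$ and holds at positive rational points, so it holds on $\mathcal G$. Thus every grading has a shift solving $D_1n=0$, which can be chosen linearly, and $G_R$ always descends to $\mathcal B$. The identity $c_0\det G_R=V\Delta_0$ continues analytically to $\mathcal C$. So $G_R$ never degenerates on $\mathcal C$, and by connectedness it is positive definite there.

By (2.2), the maximum of $n^TD_3n$ over baryonic shifts is then a rational function of $R$ that is regular on $\mathcal C$. It equals $1/V$ at positive rational points, hence on all of $\mathcal C$. With (2.1), this proves part 2. Proposition 4.1 and (C) show that $\mathcal P$ is bounded, which completes part 1.

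**The extremum.** The second derivative of $V$ in a direction $\eta$ is

$$\lim_{s\to0^+}\frac{s^3}{n_vn_w}\sum_m\dim(1_vA_m1_w)\,(s\,\eta(m))^2\,\mathrm e^{-sR(m)}\ \ge0.$$

If it vanishes at one point of $\mathcal C$, then by (4.1) it vanishes at all of them. In that case $V$ is affine along $\eta$, which contradicts (D) when $\eta$ is a nonzero tangent vector to $\mathcal P$. So $V$ has positive definite Hessian on $\mathcal P$, and by (D) it has a unique critical point, its minimum.

By part 2, in the coordinates $(\xi,B)$ the only critical point of $a$ is $(\xi_*,0)$. It is the global maximum, and the Hessian there is block diagonal and negative definite. This Hessian is $\frac{27}{16}\mathrm{Tr}\,R_*F^2$, which proves part 3.

### 6.2 Modules

In Sections 6.2 to 6.4 we fix an integral grading. Modules are finitely generated graded right modules, unless they arise as duals. Let $\mathrm{qgr}\,A$ be their category modulo finite-dimensional modules, and let $\hom$ denote the dimension of a morphism space in it. We use two published results.

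- A prime noetherian ring graded by an abelian group has a graded simple artinian quotient ring $\mathcal Q$, obtained by inverting the regular homogeneous elements [18].
- The local cohomology of $A$ is the graded dual of $A$, shifted by $\ell$ and placed in degree three. The derived category of $\mathrm{qgr}\,A$ has Serre functor $(-\ell)[2]$ [19, Theorems 3.12 and 4.12]. By local duality, $\mathrm{Ext}^3(X,A)$ is dual to the largest finite-dimensional submodule of $X$, up to shift.

The rank $r(X)$ is the graded length of $X\otimes\mathcal Q$, so $r(P_v)=n_v$. Modules of rank zero are called *torsion*.

The series $H(t)$ is rational, with integer coefficients of polynomial growth. Its poles are therefore roots of unity, and they have order at most three. The *dimension* of $X$ is the order of the pole at $t=1$ of its total Hilbert series $\mathsf h_X(t)$. A torsion module is a quotient of a sum of shifted modules $A/gA$, with $g$ regular and homogeneous. It follows that the torsion modules are exactly those of dimension at most two.

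Call a module *small* if it has dimension at most one, that is, bounded Hilbert function. Call it *pure* if it is torsion and has no nonzero small submodule. A *curve* is a nonzero pure module whose proper quotients are small. By induction on multiplicity, a pure module has a finite filtration by curves.

Taking a projective resolution and using $H(t^{-1})^T=-t^\ell H(t)$ gives

$$\sum_i(-1)^i\,\mathsf h_{\mathrm{Ext}^i(X,A)}(t)=-t^{-\ell}\,\mathsf h_X(t^{-1}). \tag{6.3}$$

**Lemma 6.1.**

(a) A reflexive module $E$ has projective dimension at most one, and $\mathrm{Ext}^1(E,A)$ is finite-dimensional.

(b) If $I$ is torsion-free, then $I^{**}/I$ and $\mathrm{Ext}^i(I,A)$, for $i\geq1$, are small.

(c) If $E\subset I$ with $E$ reflexive, $I$ torsion-free and $I/E$ small, then $E=I$.

*Proof.* (a) $E$ is a second syzygy, and $\mathrm{Ext}^3(-,A)$ is finite-dimensional.

(b) The module $T=I^{**}/I$ is torsion, and $\mathrm{Ext}^1(T,A)$ embeds in $\mathrm{Ext}^1(I^{**},A)$. By (a) and (6.3), the series of $\mathrm{Ext}^2(T,A)$ is $-t^{-\ell}\mathsf h_T(t^{-1})$ up to a Laurent polynomial. If $T$ had dimension two, this would be negative as $t\to1^-$. So $T$ and $\mathrm{Ext}^2(T,A)$ are small, and the long exact sequence gives the rest.

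(c) By (b), $T=I^{**}/E$ is small. By (a), $\mathrm{Ext}^2(T,A)$ is finite-dimensional and $\mathrm{Ext}^3(T,A)=0$. So the series of $\mathrm{Ext}^1(T,A)$ is $t^{-\ell}\mathsf h_T(t^{-1})$ up to a Laurent polynomial. This would be negative if $T$ had dimension one. Hence $T$ is finite-dimensional, and $\mathrm{Ext}^3(T,A)=0$ forces $T=0$. ∎

By (c), each $A/gA$ is pure.

### 6.3 The Leading Poles

Assign to $P_v(k)$ the $v$-th unit row vector times $\mathrm e^{ks}$. Through projective resolutions, every module acquires a class in $\mathbb R[[s]]^{Q_0}$, which we denote by the same letter as the module. Define

$$\langle p,p'\rangle=\operatorname{Res}_{s=0}\;p'(s)\,\mathcal D(s)^{-1}p(-s)^T .$$

This form is symmetric, and multiplication by $s$ is skew-adjoint. Let $K$ be the quotient by its radical. A class vanishes in $K$ when its Hilbert series is regular at $s=0$. In particular $sT=0$ for small $T$.

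**Lemma 6.2.** There is an integer $\nu$ with the following property. For all modules $X,Y$ and all $k\in\mathbb Z$, some $j\in[k,k+\nu]$ satisfies

$$\hom(X,Y(j))+\hom(Y(j+\ell),X)\ \ge\min_{k\le i\le k+\nu}\langle X,\mathrm e^{(i+\ell/2)s}Y\rangle .$$

Also, $\langle E,T\rangle\ge0$ for $E$ reflexive and $T$ small.

*Proof.* The Euler characteristic in $\mathrm{qgr}\,A$ satisfies

$$\chi(P_v,P_w(k))=\dim(1_wA1_v)_k+\dim(1_vA1_w)_{-\ell-k}.$$

This is the coefficient of $t^k$ in the difference of the expansions of $H_{wv}$ at $0$ and at $\infty$. By additivity, $\chi(X,Y(k))$ is a quasi-polynomial on all of $\mathbb Z$. It has degree at most two, a period $\rho$ independent of $X,Y$, and polynomial part $\langle X,\mathrm e^{(k+\ell/2)s}Y\rangle$.

Averaging consecutive values against the coefficients of $\rho^{-3}(1+t+\dots+t^{\rho-1})^3$ removes the oscillating terms. By Serre duality, $\chi(X,Y(j))$ is at most the left side of the inequality. So $\nu=3\rho$ works.

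For the last claim, $\mathrm{Ext}_A^1(E,T)=T\otimes\mathrm{Ext}^1(E,A)$ is finite-dimensional by Lemma 6.1(a). Hence $\chi(E,T(k))\ge0$ for large $k$, and we average again. ∎

Fix a reflexive module $L$ of rank one, with class $f$. Any two torsion-free modules of rank one share a nonzero submodule, up to shift. So the class of any $X$ is a sum of $r(X)$ shifts of $f$ and a combination of torsion classes.

Torsion classes at $s=0$ annihilate the coefficient of $s^{-3}$ in $\mathcal D^{-1}$. The $v$-th row of that coefficient is therefore $n_v$ times a fixed vector. The coefficient is symmetric, nonnegative and nonzero, so it equals $Vnn^T$ with $V>0$. Thus

$$\langle p,s^2p'\rangle=V\,r(p)\,r(p'),\qquad r(p)=p(0)\,n .$$

There is a regular homogeneous $g$ of positive degree $k$, because $A$ has nonzero torsion modules. The class $(1-\mathrm e^{-ks})A$ of $A/gA$ shows that $sf$ lies in the span of the torsion classes. That span is therefore $\mathcal T=\ker r\subset K$.

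We claim that

$$\langle X,sY\rangle=0\qquad(X,Y\in\mathcal T). \tag{6.4}$$

This is clear if either class is small, so let $X,Y$ be curves. By skew-symmetry it suffices to exclude $\langle X,sY\rangle>0$. In that case Lemma 6.2, for large $k$, gives a nonzero morphism between $X$ and a shift of $Y$, in one direction or the other. It is injective with small cokernel, so $Y=\mathrm e^{js}X\pm T$ with $T$ small. Then $\langle X,sY\rangle=\langle X,sX\rangle+j\langle X,s^2X\rangle=0$, a contradiction.

By (6.4), the antisymmetric coefficient of $s^{-2}$ in $\mathcal D^{-1}$ vanishes on $n^\perp\times n^\perp$. Its entries are therefore $Vn_vn_w(q_w-q_v)$ for some $q$. The shift $\delta q$ removes it. This proves (A).

### 6.4 Positivity

Define $d(p)=\langle f,sp\rangle/V$, $\theta=sf$ and $\omega=s^2f$. Then $d(f)=0$, $d(\theta)=1$ and $d(\mathrm e^{ks}p)=d(p)+k\,r(p)$. Also $\langle p,\omega\rangle=Vr(p)$.

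By (6.4), $sX=d(X)\,\omega$ for $X\in\mathcal T$. For a torsion module, $d(X)$ is a fixed positive multiple of the coefficient of $s^{-2}$ in $\mathsf h_X(\mathrm e^{-s})$. So it vanishes when $X$ is small, and is otherwise at least some fixed $\varepsilon_0>0$.

Let $\mathcal T_0=\{r=d=0\}$. For $X\in\mathcal T$ put $X^\circ=X-d(X)\theta\in\mathcal T_0$. For $E$ of rank one put $\hat E=\mathrm e^{-d(E)s}E\in f+\mathcal T_0$. Then $s\hat E=\theta$ and $\langle\hat E,\theta\rangle=0$. Note that $(A/gA)^\circ\in\mathbb R\omega$. Our aim is to show that the form is nonnegative on $\mathcal T_0$.

We first observe that

$$\text{the classes }C^\circ\text{ of curves, together with }\pm\omega,\text{ generate }\mathcal T_0\text{ as a convex cone.} \tag{6.5}$$

Indeed, a torsion module $X$ is a quotient of a sum of shifted modules $A/gA$, with pure kernel $X'$. So $-X^\circ\equiv X'^\circ$ modulo $\omega$, and this lies in the cone. The same argument applied to $X'$ puts $X^\circ\equiv-X'^\circ$ in the cone.

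**Lemma 6.3.** Let $X\ne0$ be pure and let $E$ be reflexive of rank one. There is a nonzero morphism $E\to X(k)$ in $\mathrm{qgr}\,A$ with

$$V d(X)\,(k-d(E))=-\langle\hat E,X^\circ\rangle+O(1).$$

Its kernel is represented by a reflexive module $E'$ of rank one, with $d(E')\le d(E)-\varepsilon_0$. If $X=C$ is a curve, then

$$\hat E'=\hat E-C^\circ+T+\lambda\omega,\qquad V\lambda=\langle\hat E,C^\circ\rangle+O(1), \tag{6.6}$$

with $T$ the class of a small module. The errors are bounded independently of $E$.

*Proof.* There are no nonzero morphisms from a shift of $X$ to $E$, and

$$\langle E,\mathrm e^{(i+\ell/2)s}X\rangle=\langle\hat E,X^\circ\rangle+Vd(X)\,\big(i+\ell/2-d(E)\big).$$

Apply Lemma 6.2 starting at the first $i$ for which this is positive. Represent the kernel by $E'\subset E$ with $E/E'$ pure. Then $E'$ is reflexive by Lemma 6.1(b).

For a curve the cokernel $T$ is small, and $E'=E-\mathrm e^{ks}C+T$. Multiplying by $\mathrm e^{(d(C)-d(E))s}$ gives (6.6), with $\lambda=-d(C)(k-d(E))-d(C)^2/2$. ∎

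**Lemma 6.4.** $\langle f,\hat E\rangle$ is bounded above as $E$ ranges over the reflexive modules of rank one.

*Proof.* A nonzero morphism between torsion-free modules of rank one is injective, so its target has degree $d$ at least that of its source. Shift $E$ so that $0\le d(E)<1$. Then $\hom(E(j+\ell),L)=0$ for $j\ge0$. Since $\langle f,\mathrm e^{\tau s}\hat E\rangle=\langle f,\hat E\rangle+V\tau^2/2$, Lemma 6.2 gives $\langle f,\hat E\rangle\le\hom(L,E(j))$ for some $j\in[0,\nu]$.

It remains to bound $\hom(L,E)$ when $d(E)\le\nu+1$. It vanishes if $d(E)<0$. Otherwise apply Lemma 6.3 to a fixed nonzero $X=A/gA$. Since $X^\circ\in\mathbb R\omega$, the integer $k$ is bounded, and

$$\hom(L,E)\le\hom(L,E')+\hom(L,X(k)).$$

After at most $1+(\nu+1)/\varepsilon_0$ such steps the degree is negative. ∎

**Lemma 6.5.** If $y\in\mathcal T_0$ and $\langle y,T\rangle\ge0$ for all small $T$, then $\langle y,y\rangle\ge0$.

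*Proof.* The class $\omega$ is orthogonal to $\mathcal T$. By (6.5) and rescaling, we may assume $y=\sum_i\alpha_iC_i^\circ$, a finite sum with $\alpha_i\ge0$ and $\sum\alpha_i=1$. For $E$ reflexive of rank one, put

$$\Phi_j(E)=\langle f+jy,\hat E\rangle-\tfrac12j^2\langle y,y\rangle .$$

Let $E_i'$ be obtained from $E$ and $C_i$ by Lemma 6.3. For $j\ge1$ and small $T$ we have $\langle f+(j-1)y,T\rangle\ge0$, by Lemma 6.2 and the hypothesis. So (6.6) gives

$$\langle f+(j-1)y,\hat E_i'\rangle\ge\langle f+(j-1)y+C_i^\circ,\hat E\rangle-(j-1)\langle y,C_i^\circ\rangle-O(1).$$

Averaging over $i$ yields $\sum_i\alpha_i\Phi_{j-1}(E_i')\ge\Phi_j(E)-O(1)$, uniformly in $j$ and $E$. Hence some $i$ has $\Phi_{j-1}(E'_i)\ge\Phi_j(E)-O(1)$.

Starting from $L$ with $j=J$ and taking $J$ such steps, we obtain a reflexive $E$ of rank one with

$$\langle f,\hat E\rangle=\Phi_0(E)\ge-\tfrac12J^2\langle y,y\rangle-O(J).$$

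If $\langle y,y\rangle<0$, this contradicts Lemma 6.4 for large $J$. ∎

We now remove the hypothesis on $y$. Small modules have finite length in $\mathrm{qgr}\,A$. Let $T_i$ be the distinct classes in $K$ of their simple factors, and let $\mathcal S\subset\mathcal T_0$ be their span. For $i\neq j$ we have $\langle T_i,T_j\rangle\le0$. Otherwise Lemma 6.2 would make the two simple objects isomorphic up to shift, and their classes would agree.

*The form is nonnegative on $\mathcal S$.* Suppose the Gram matrix of finitely many $T_i$ has a negative eigenvalue. By Perron-Frobenius, the lowest eigenvalue has an eigenvector $z$ with nonnegative coefficients. Then $\langle z,z\rangle<0$ and $\langle z,T_j\rangle\le0$ for every $j$. So $-z$ contradicts Lemma 6.5.

*A null vector $z\in\mathcal S$ is orthogonal to $\mathcal T_0$.* Write $z=z_+-z_-$, with nonnegative coefficients and disjoint supports. As $\langle z_+,z_-\rangle\le0$, both parts are null, so we may assume $z=z_+$. Being null, $z$ is orthogonal to $\mathcal S$. Apply (6.6) $J$ times to $L$ with a single curve $C$. By Lemma 6.2,

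$$0\le\langle\hat E,z\rangle=\langle f,z\rangle-J\langle C^\circ,z\rangle .$$

So $\langle C^\circ,z\rangle\le0$ for every curve, and (6.5) gives the claim.

Consequently any $y\in\mathcal T_0$ can be written as $y'+z$, with $z\in\mathcal S$ and $y'\perp\mathcal S$. Lemma 6.5 applies to $y'$, and so $\langle y,y\rangle=\langle y',y'\rangle+\langle z,z\rangle\ge0$.

Finally, for $x\in\ker D_0$ take $p=x^T\mathcal D(s)/s$. Then $p\,\mathcal D^{-1}=x^T/s$. Hence $sp=0$ in $K$, so $p\in\mathcal T_0$, and $\langle p,p\rangle=x^TD_1x$. This proves (B).

### 6.5 Absence of Flat Directions

Let $\eta\in\mathcal G$ vanish on $\Sigma$. Such gradings form a rational subspace, so we may take $\eta$ integer valued. By the proof of Proposition 4.1, $\eta$ is bounded on the weights of $A$.

Grade $A$ by $(R^0,\eta)$. Its graded quotient ring $\mathcal Q$ is the endomorphism ring of a graded vector space $U$ over a graded division ring. Regular homogeneous elements have $\eta$-degree zero, since their powers are nonzero. So $\eta$ is bounded on $\mathcal Q$, and the division ring lies in $\eta$-degree zero. The projection $\Pi$ of $U$ onto any one $\eta$-degree is therefore an element of $\mathcal Q$ of bidegree $(0,0)$. It commutes with the subring $S\subset A$ of $\eta$-degree zero.

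We show that $\Pi\in A$. Put $I=A\cap\Pi\mathcal Q$, so that $A/I$ is torsion-free, and consider the exact sequence

$$\mathrm{Hom}(A,I)\to\mathrm{Hom}(I,I)\to\mathrm{Ext}^1(A/I,I).$$

Left multiplication by $x\in S$ preserves $I$. It extends to a map $A\to I$ exactly when $\Pi x\in A$. Indeed, we may take such a map to be multiplication by some $x'\in S\cap I$, and then $x'=x'\Pi=x\Pi$. So the ideal $\mathfrak a=\{x\in S:\Pi x\in A\}$ gives an embedding $S/\mathfrak a\hookrightarrow\mathrm{Ext}^1(A/I,I)$.

The target is filtered by subquotients of $\mathrm{Tor}_i(I,\mathrm{Ext}^{i+1}(A/I,A))$. By Lemma 6.1(b), it has bounded Hilbert function for $R^0$.

Since $A$ is noetherian, each of its finitely many $\eta$-components is a finitely generated left $S$-module. Hence $A/\mathfrak aA$ is small, and so is its quotient $(A+\Pi A)/A$. Lemma 6.1(c) now gives $\Pi\in A$.

Each such projection has $R^0$-degree zero, so it is a sum of vertex idempotents. Thus each $1_vU$ lies in a single $\eta$-degree $j_v$. The arrows are nonzero in $A$, so $\eta_e=j_{t(e)}-j_{h(e)}$. This proves (C).

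### 6.6 The Boundary of the Reeb Cone

Let $\eta$ be an integer point in the relative interior of a facet of $\mathcal C$. It is bounded below on the weights of $A$, but it does not lie in $\mathcal C$. So some $\eta$-component of $A$ is infinite-dimensional. That component is finitely generated over the noetherian subring $S$ of $\eta$-degree zero, so $S$ is infinite-dimensional too.

A multiplicatively closed set of nilpotent elements in a noetherian ring is nilpotent. This follows by passing to the semiprime quotient, embedding it in its semisimple quotient ring, and applying Levitzki's theorem. Hence $S$ contains a non-nilpotent element $g$ of some weight $m$ with $R^0(m)>0$. The powers of $g$ show that $R(m)>0$ on $\mathcal C$. Since $\eta(m)=0$, the function $R\mapsto R(m)$ vanishes on the facet.

For large $j$, left multiplication by $g$ is injective on the nonzero right ideal $I=g^jA$. Choose bounded representatives $R$ for the points of $\mathcal P$, and choose $\kappa$ with $R_e\le\kappa R^0_e$ for all of them. Writing $\mathsf h(R,s)$ for total Hilbert series, we have

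$$(1-\mathrm e^{-sR(m)})\,\mathsf h_A(R,s)\ \ge\ \mathsf h_{I/gI}(R,s)\ \ge\ \mathsf h_{I/gI}(R^0,\kappa s)=(1-\mathrm e^{-\kappa sR^0(m)})\,\mathsf h_I(R^0,\kappa s).$$

Multiply by $s^2$ and let $s\to0$. Since $I$ has positive rank, we obtain $R(m)\,V(R)\ge c$ for a constant $c>0$. So $V$ diverges along every facet. This proves (D) and completes the proof of Theorem 4.2. ∎

## 7 Conclusion

For every Calabi-Yau cone in the sense of Definition 3.1, a-maximization has a solution, its value is the inverse minimal volume with the holographic normalization, and the flavor anomalies have the sign that unitarity requires.

The global statement also gives an a-theorem for superpotential deformations. New terms in $W$ restrict $\xi$ to an affine subspace. If that subspace meets $\mathcal P$, convexity and (D) give a unique constrained maximum. It is strictly smaller than $a(R_*)$ unless the subspace contains $\xi_*$.

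Two questions lie beyond the theorem. We vary only over symmetries that act diagonally on the arrows, so accidental symmetries are not seen. For commutative cones, the existence of a Sasaki-Einstein metric with the minimal volume requires K-stability in addition [20]. For noncommutative cones, it remains to identify our volume with the contact volume of a flux background. Together with Theorem 4.2, that would establish the conjecture of [7] for these theories.
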